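# Identifying Causes of Effects with Mediators in Continuous Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary exposure $X$ acts on an outcome $Y$ through a mediator that evolves in continuous time. We ask whether experiments on this process can determine the "probability of causation", PC, for a case that was exposed and showed the outcome. For binary chains with independent links, Dawid, Humphreys and Musio showed that in general they cannot, however long the chain. We consider mediators that follow a nonlinear differential equation with random drift and additive random forcing. Dependence over time, and between the exposed and unexposed mechanisms, is arbitrary. Suppose the unexposed and exposed paths are Hölder continuous of orders $\alpha_0$ and $\alpha_1$. We prove that experiments identify the joint distribution of the two potential paths, and hence PC, in every such population if and only if $\alpha_0+\alpha_1\ge1$. Neither monotonicity nor rank preservation is assumed. Below this line, all experiments together may leave the classical bounds on PC unchanged. Above it, both potential paths of a single individual can be reconstructed, for general smooth dynamics. On the line, PC is identified even though this reconstruction fails.

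## 1 Introduction

A randomised trial shows how often an outcome occurs with and without a treatment. It does not show how often the treatment makes the difference.

Suppose an infusion raises the proportion of patients whose blood pressure is restored within an hour from one third to two thirds. Bea receives it, and her pressure is restored. The *probability of causation* is the probability that it would not otherwise have been restored (Robins and Greenland 1989). The trial tells us only that this lies in $[1/2,1]$ (Tian and Pearl 2000).

A natural response is to study how the treatment works. The hope behind process tracing is that causation becomes evident once a process is examined finely enough (Collier 2011; Mahoney 2012). Dawid, Humphreys and Musio (2019), hereafter DHM, tested this hope on chains of binary mediators with independent links, and their answer was largely negative. With Bea's figures, positive evidence at every step of an infinite homogeneous chain narrows the interval only to $[0.58,1]$. No binary chain raises the lower bound above $2/3$.

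Later work gives sharp bounds for richer discrete models (Shu and Li 2026; Zhou and Sun 2026), but these generally remain intervals. A single value is usually obtained by assuming how treated and untreated responses are related. Whether experiments alone could ever settle the matter has long been doubted (Dawid 2000).

We show that they can for a large class of processes, and we locate the boundary of that class. Let the mediator move continuously, as blood pressure does. Allow the experimenter to switch the treatment and reset the mediator at finitely many times, and to watch what follows. Then what matters is the roughness of the paths. If their Hölder orders with and without treatment add to at least 1, the experiments determine the whole counterfactual distribution. The probability of causation for Bea, who was only observed, is then a single number. The condition can be checked from the paths seen in an ordinary trial.

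If the orders add to less than 1, the experiments may add nothing to the classical bounds. This happens for Brownian noise, which is what independence between successive links produces in continuous time. So independence between links, which looks favourable to process tracing, puts it on the wrong side of the boundary.

### 1.1 Plan of paper

Section 2 describes the mechanisms and experiments. Section 3 contains the main result, Theorem 1. Section 4 draws out implications for evidence on a case, for experiments on one individual, and for more general dynamics. Section 5 makes comparisons with earlier results, and Section 6 concludes. Two appendices hold the remaining proofs.

## 2 Preliminaries

Time runs over $[0,1]$. The mediator $M$ takes values in $\mathbb R^d$ and starts at $0$. While the exposure has value $x\in\{0,1\}$, it obeys
$$dM=b^x(t,M)\,dt+dN^x(t). \tag{1}$$
The *drift* $b^x$ is measurable in $t$ and $L$-Lipschitz in $M$. The *forcing* $N^x$ is continuous, with $N^x(0)=0$. Any part of the drift not depending on $M$ is counted in $N^x$, so that $b^x(t,0)=0$. Put
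$$B^x(t,m)=\int_0^t b^x(s,m)\,ds,\qquad F^x(t,m)=N^x(t)+B^x(t,m).$$
We call $F=(F^0,F^1)$ the individual's *mechanism*. In integral form, (1) has a unique solution from any time and state. It is the limit of the Euler scheme built from the increments of $F$, and so is a measurable function of $F$. We write $N^x(I)$ for the increment of $N^x$ over an interval $I$, and similarly for other functions of time.

A *population* is a probability distribution for the continuous function $F$, with a constant $L$ common to its members. Both drift and forcing may vary between individuals. The dependence between different times, and between $F^0$ and $F^1$, is unrestricted. Equation (1) expresses complete mediation: past exposure matters only through the present value of $M$.

### 2.1 Potential paths and causes of effects

Let $M^x$ be the path followed if the exposure is held at $x$. The binary outcome is a fixed measurable function of the path, which defines potential outcomes $Y_0,Y_1$. As in DHM, the exposure $X$ of the case of interest is independent of its mechanism. For a case with $X=Y=1$,
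$$\mathrm{PC}=\Pr(Y_0=0\mid Y_1=1).$$
If we also have evidence $E=e$, where $E$ is a measurable function of the path $M^1$, the relevant quantity is $\mathrm{PC}(e)=\Pr(Y_0=0\mid Y_1=1,E=e)$. Knowing only $q_x=\Pr(Y_x=1)$, we have the simple bounds
$$\frac{\max\{0,q_1-q_0\}}{q_1}\ \le\ \mathrm{PC}\ \le\ \frac{\min\{q_1,1-q_0\}}{q_1}. \tag{2}$$

### 2.2 Experiments

An *experiment* has fixed times $0=t_0<\dots<t_n=1$. At each $t_k$, $k<n$, the experimenter chooses the exposure to apply until $t_{k+1}$, and may reset $M$ to a chosen value. These choices may depend on coin tosses and on what has been seen so far. The path is recorded, including the value reached just before each reset. Only one exposure is ever in force at a time.

Two populations are *equivalent* if every experiment gives the same distribution for the record in both. A quantity is *identified* in a population if it takes the same value in all equivalent populations.

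A population has *order* $(\alpha_0,\alpha_1)$ if, almost surely, there is a finite $K$ with
$$|M^x(t)-M^x(s)|\le K|t-s|^{\alpha_x}\qquad(x=0,1;\ \ s,t\in[0,1]).$$
Here $0<\alpha_x\le1$. The constant $K$ may vary between individuals, and need have no moments. Since $M^x-N^x$ is Lipschitz, the same condition on $N^x$ is equivalent. The order concerns each arm of a trial separately, so equivalent populations have the same orders.

### 2.3 Special case

Take $d=1$, $b=0$, $t_k=k/n$ and $I_k=[t_k,t_{k+1}]$. Then
$$N^0(1)N^1(1)=\sum_kN^0(t_k)N^1(I_k)+\sum_kN^1(t_k)N^0(I_k)+\sum_kN^0(I_k)N^1(I_k). \tag{3}$$
Each term of the first two sums can be observed by switching the exposure once. The third sum involves both exposures at the same time, and is $O(n^{1-\alpha_0-\alpha_1})$. So if $\alpha_0+\alpha_1>1$ and $K$ is square integrable, single crossovers identify the covariance of $M^0(1)$ and $M^1(1)$.

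When $\alpha_0+\alpha_1=1$, the third sum need not tend to zero, and this argument breaks down.

## 3 Identification from mediation

**Theorem 1.** *Let $0<\alpha_0,\alpha_1\le1$.*

*(i) If $\alpha_0+\alpha_1\ge1$, a population of order $(\alpha_0,\alpha_1)$ is equivalent to no population other than itself. In particular the joint distribution of $(M^0,M^1)$ is identified. So are $\mathrm{PC}$ and, for almost every $e$, $\mathrm{PC}(e)$.*

*(ii) If $\alpha_0+\alpha_1<1$, then for any $q_0,q_1\in(0,1)$ there are an outcome and a family of equivalent populations of order $(\alpha_0,\alpha_1)$, with $\Pr(Y_x=1)=q_x$, in which $\mathrm{PC}$ takes every value allowed by (2).*

The proof of (i) has two steps. First, experiments reveal the characteristic function of the mechanism, distorted by a random covariation like the third sum in (3). Secondly, this distortion can be removed.

Replacing $\alpha_x$ by $\alpha_x/(\alpha_0+\alpha_1)$, and using the symmetry between the exposures, we assume in §§3.1–3.2 that
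$$\alpha_0+\alpha_1=1,\qquad \alpha_0\ge\alpha_1>0.$$

### 3.1 What the experiments reveal

A *test* $\theta$ consists of step functions $u_0,u_1:[0,1]\to\mathbb R^d$ and finitely many triples $(v_j,x_j,m_j)$. In each triple, $v_j$ is another such step function, $x_j\in\{0,1\}$ and $m_j\in\mathbb R^d$. Define
$$\langle\theta,F\rangle=\sum_{x}\int u_x\cdot dN^x+\sum_j\int v_j\cdot dB^{x_j}(\cdot,m_j).$$
Every finite linear combination of values of $F$ has this form. For a continuous function $C$ of time, taking $d\times d$ matrix values, define
$$Q_\theta(C)=\int u_0^{\mathsf T}\,dC\,u_1,\qquad W_\theta=\exp\{i\langle\theta,F\rangle+Q_\theta(C)\}.$$
All these integrals are finite sums. We use the operator norm on matrices.

**Lemma 1.** *Let $P,P'$ be equivalent populations of order $(\alpha_0,\alpha_1)$. They extend to distributions $\bar P,\bar P'$ for a triple $(F,C,A)$ with the following properties. Almost surely, $A$ is a nondecreasing Lipschitz function with $A(0)=0$, and $\|C(I)\|\le A(I)$ for every interval $I$. For every test $\theta$ and every $R>0$,*
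$$\int_{\Omega_R}W_\theta\,d\bar P=\int_{\Omega_R}W_\theta\,d\bar P', \tag{4}$$
*where $\Omega_R$ is the event that $A$ is $R$-Lipschitz.*

**Proof.** See Appendix A. $\square$

### 3.2 Removing the covariation

The covariation $C$ is random, and may depend on $F$ in any way. The idea is to read its rate of change in a very short window of time. There it acts as the variance of a Gaussian noise added to the rescaled increments of $N$. Those increments are bounded, so the extreme values are due to the noise and reveal its variance.

**Lemma 2.** *Let $\mu$ be a finite signed measure on pairs $(F,C)$ for which $N^x$ is Hölder of order $\alpha_x$ and $C$ is $R$-Lipschitz. If $\int W_\theta\,d\mu=0$ for all $\theta$, then $\int e^{i\langle\theta,F\rangle}d\mu=0$ for all $\theta$.*

**Proof.** Call such a measure *null* if it integrates every $W_\theta$ to zero. Fix unit vectors $w,w'$. Put $\gamma(t)=w^{\mathsf T}C'(t)w'$ where the derivative exists, and $\gamma(t)=0$ elsewhere. By Fubini's theorem, for almost every $t\in(0,1)$, $C$ is differentiable at $t$ for $|\mu|$-almost every $(F,C)$.

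We claim that, for each such $t$, *if $\mu$ is null then so is $\gamma(t)\mu$.*

Fix $\theta$ and an integer $J\ge2$. For small $h$ let $I_j=(t+(j-1)h,\,t+jh]$, $j=1,\dots,J$. Let $\theta_h$ be $\theta$ with $u_0$ and $u_1$ set to zero on these intervals. Define
$$S_j=\frac{w\cdot N^0(I_j)}{h^{\alpha_0}}+\frac{w'\cdot N^1(I_j)}{h^{\alpha_1}},\qquad \gamma_j=\frac{w^{\mathsf T}C(I_j)w'}{h}\in[-R,R].$$
Given $y\in\mathbb R^J$, modify $\theta_h$ by taking $u_0=y_jh^{-\alpha_0}w$ and $u_1=y_jh^{-\alpha_1}w'$ on $I_j$. Apply nullity to this test, and multiply by $\exp(-R\sum_jy_j^2)$. Since $\alpha_0+\alpha_1=1$, we get
$$\int W_{\theta_h}\prod_{j=1}^J\exp\{iy_jS_j-(R-\gamma_j)y_j^2\}\,d\mu=0. \tag{5}$$

The product in (5) is the characteristic function of the law $\Pi_h$ of the vector
$$z_j=S_j+\sqrt{2(R-\gamma_j)}\,Z_j\qquad(j=1,\dots,J),$$
where the $Z_j$ are independent standard normal variables. So the complex measure $\int W_{\theta_h}\Pi_h(\cdot)\,d\mu$ on $\mathbb R^J$ has zero Fourier transform, and therefore vanishes. Integrate against it the bounded function
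$$g_J(z)=R-\min\Big\{2R,\ \frac{\max_jz_j^2}{4\log J}\Big\}.$$
Writing $G_{J,h}=\int g_J\,d\Pi_h\in[-R,R]$, we obtain
$$\int W_{\theta_h}G_{J,h}\,d\mu=0. \tag{6}$$

Now fix $(F,C)$ with $C$ differentiable at $t$. The Hölder conditions give $|S_j|\le K$, with $K$ independent of $j$, $J$ and $h$. Also $\gamma_j\to\gamma(t)$ as $h\to0$. Hence
$$\limsup_{h\to0}\Big|\max_j|z_j|-\sqrt{2(R-\gamma(t))}\,\max_j|Z_j|\Big|\le K.$$
As $J\to\infty$, $\max_j|Z_j|/\sqrt{2\log J}\to1$ in probability. Since $0\le R-\gamma(t)\le2R$, it follows that
$$\lim_{J\to\infty}\ \limsup_{h\to0}\ |G_{J,h}-\gamma(t)|=0. \tag{7}$$

Let $h\to0$ in (6) along a fixed sequence. The functions $W_{\theta_h}$ are uniformly bounded and converge to $W_\theta$. The reverse Fatou lemma therefore gives
$$\Big|\int W_\theta\,\gamma(t)\,d\mu\Big|\le\sup|W_\theta|\int\limsup_{h\to0}|G_{J,h}-\gamma(t)|\,d|\mu|.$$
By (7) and bounded convergence, the right side tends to zero as $J\to\infty$. This proves the claim.

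For any test $\theta$, the bounded function $Q_\theta(C)$ is a finite sum of terms $\int g(t)\gamma(t)\,dt$, with $g$ a step function and $w,w'$ coordinate vectors. Integrating the claim over $t$ shows that $Q_\theta\mu$ is null. By induction $Q_\theta^k\mu$ is null for every $k$. Thus
$$\int e^{i\langle\theta,F\rangle}d\mu=\int W_\theta e^{-Q_\theta}d\mu=\sum_{k\ge0}\frac{(-1)^k}{k!}\int W_\theta Q_\theta^k\,d\mu=0.\qquad\square$$

**Proof of Theorem 1(i).** Let $P'$ be equivalent to $P$. Then it too has order $(\alpha_0,\alpha_1)$. Restrict $\bar P-\bar P'$ to $\Omega_R$, and let $\mu$ be its marginal for $(F,C)$. By Lemmas 1 and 2,
$$\int_{\Omega_R}e^{i\langle\theta,F\rangle}d\bar P=\int_{\Omega_R}e^{i\langle\theta,F\rangle}d\bar P'.$$
Let $R\to\infty$. We find that $F$ has the same finite-dimensional distributions under $P$ and $P'$, so $P=P'$. $\square$

### 3.3 Below the line

We take $b=0$ and $d=1$; any further coordinates can be held at zero. Let $(e_i)$ be the orthonormal Haar basis of $L^2[0,1]$. It consists of $e_*\equiv1$ and $2^l$ functions at each level $l\ge0$. Write $l(i)$ for the level of $e_i$, with $l(*)=0$.

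Choose $\beta_0,\beta_1>0$ with $\beta_0+\beta_1=1$. Put $\lambda_i^x=2^{l(i)(1/2-\beta_x)}$ and
$$N^x(t)=\mu_xt+\sum_i\xi_i^x\lambda_i^x\int_0^te_i(s)\,ds. \tag{8}$$
We need three facts about this series.

First, suppose $|\xi_i^x|\le K2^{\varepsilon l(i)}$ with $0\le\varepsilon<\beta_x$. Level $l$ then contributes at most $K2^{\varepsilon l}\min\{2^{-l\beta_x},\,2^{l(1-\beta_x)}|t-s|\}$ to the increment over $[s,t]$. Summing over levels shows that $N^x$ is Hölder of order $\beta_x-\varepsilon$ (compare Ciesielski 1960).

Secondly, $N^x(1)=\mu_x+\xi_*^x$.

Thirdly, $N^x(I)=\mu_x|I|+\langle\xi^x,o_I^x\rangle$, where $o_I^x=(\lambda_i^x\int_Ie_i)_i$ is a summable sequence. Since $\lambda_i^0\lambda_i^1=1$, Parseval's identity gives
$$\langle o_I^0,o_{I'}^1\rangle=|I\cap I'|. \tag{9}$$

**Proof of Theorem 1(ii).** Take $\beta_x=\alpha_x/(\alpha_0+\alpha_1)>\alpha_x$. Let the pairs $(\xi_i^0,\xi_i^1)$ be independent and standard bivariate normal, with correlation $r\in[-1,1]$. By the Borel–Cantelli lemma, the coefficients at level $l$ are almost surely $O(\sqrt{l+1})$. So the population has order $(\alpha_0,\alpha_1)$.

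Fix a schedule of exposures. The increments of the forcing that it reveals are jointly normal. Their means and their covariances within each arm do not involve $r$. By (9), their covariances between arms are zero. So their distribution does not depend on $r$.

Now consider any experiment, and condition on its coin tosses. Resets only translate the path. There are finitely many possible schedules. For each, the event that it is chosen, and the record on that event, are fixed functions of the increments which that schedule reveals. Summing over schedules shows that all these populations are equivalent.

Finally let $Y=1$ when $M(1)>0$, and take $\mu_x=\Phi^{-1}(q_x)$, with $\Phi$ the standard normal distribution function. Then
$$\mathrm{PC}=\Pr(\mu_0+\xi_*^0\le0\mid\mu_1+\xi_*^1>0).$$
This is continuous in $r$. It equals the lower bound in (2) at $r=1$, and the upper bound at $r=-1$. $\square$

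The same series shows why the line itself is delicate. Take $\beta=\alpha$ and independent identically distributed pairs of *bounded* coefficients, with correlation $r$. By (9), no covariance between increments seen under a fixed schedule depends on $r$. Yet Theorem 1(i) shows that $r$ is identified.

## 4 Implications

### 4.1 Evidence on the case

On or above the line, experiments can establish causation with certainty. Take $M^x(t)=t(\mu_x+\xi^x)$, with $\xi^0=-\xi^1$ standard normal, and let $Y=1$ when $M(1)>0$. Choose $\mu_x$ to give Bea's figures, $q_0=1/3$ and $q_1=2/3$. Then $\mathrm{PC}=1$, and Theorem 1 identifies this value. It exceeds the ceiling of $2/3$ that DHM found for binary chains.

Below the line, close observation of the case can instead widen the bounds.

**Proposition 1.** *Let $M^x(t)=\mu_xt+U^x(t)$, with $U^0,U^1$ independent standard Brownian motions, and let $Y=1$ when $M(1)>0$. Suppose the case's mediator is observed at the times $k2^{-n}$. For almost every path with $Y=1$, and all sufficiently large $n$, the infimum and supremum of $\mathrm{PC}(e)$ over equivalent populations are $0$ and $1$. They are approached by populations in which $\mathrm{PC}(e)$ is continuous in $e$.*

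**Proof.** See Appendix B. $\square$

### 4.2 Experiments on a single case

Above the line we can do more than learn a distribution, and we do not need additive forcing.

A *flow mechanism* specifies the value $\varphi^x_{s,t}(m)$ that the mediator would reach at time $t$, if set to $m$ at time $s$ and kept under exposure $x$. This value is continuous in $t$, and complete mediation takes the form
$$\varphi^x_{t,t}=\mathrm{id},\qquad \varphi^x_{t,u}\circ\varphi^x_{s,t}=\varphi^x_{s,u}.$$
A population of flow mechanisms is a random such family, jointly measurable in the individual and $m$. Experiments and equivalence are defined as before, and $M^x(t)=\varphi^x_{0,t}(0)$.

Call the mechanism *smooth of order $(\alpha_0,\alpha_1)$* if there is a $K$ such that, for all $x$, $m$ and $s\le t$,
$$|\varphi^x_{s,t}(m)-m|\le K(t-s)^{\alpha_x},\qquad\|\nabla\varphi^x_{s,t}(m)\|\le K,$$
and $\nabla\varphi^x_{s,t}$ is $K$-Lipschitz. This permits noise whose size and direction depend on the state.

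The following experiment shares one individual's time between the two exposures. Suppose $\alpha_0\ge\alpha_1$, and put
$$p_0=\tfrac12n^{-(\alpha_0-\alpha_1)},\qquad p_1=1-p_0.$$
Keep two running values, starting from $Z_0^0=Z_0^1=0$. At time $k/n$, choose exposure $x$ with probability $p_x$, and reset the mediator to $Z_k^x$. Observe its displacement $D$ up to time $(k+1)/n$. Set $Z_{k+1}^x=Z_k^x+D/p_x$, and leave the other running value unchanged.

**Theorem 2.** *Let the mechanism be smooth of order $(\alpha_0,\alpha_1)$, with $\kappa=\alpha_0+\alpha_1-1>0$. For $x=0,1$ and all $l\le n$,*
$$\mathbb E\,|Z_l^x-M^x(l/n)|\le\sqrt2\,K^2n^{-\kappa/2}+K^3n^{-\kappa},$$
*where the expectation is over the coin tosses only. Hence two equivalent populations of such mechanisms have the same distribution for $(M^0,M^1)$.*

**Proof.** See Appendix B. $\square$

The mechanisms of §3.3 are smooth, so identification fails below the line in this class too. On the line, reconstruction of the individual breaks down.

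**Proposition 2.** *Let $\alpha_0+\alpha_1=1$. There is a population of order $(\alpha_0,\alpha_1)$, with $b=0$, having the following property. Take any experiment whose exposure schedule does not depend on the path, and any estimates of $M^0(1)$ and $M^1(1)$. With probability at least $1/4$, one of the estimates errs by at least $1/(4\pi)$.*

**Proof.** See Appendix B. $\square$

### 4.3 Dispensing with structure

Additivity and smoothness both relate the responses to different values of $M$ at the same instant. A sceptic may object that these are also assumptions about counterfactuals. For ordinary differential equations, they need not be imposed on rival explanations.

**Theorem 3.** *Suppose that in one population $dM/dt=f^x(t,M)$, where the random functions $f^0,f^1$ are continuous, and Lipschitz in $M$ uniformly in $t$. Then every equivalent population of flow mechanisms, with no regularity in the state assumed, has the same distribution for $(M^0,M^1)$.*

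**Proof.** See Appendix B. $\square$

Here complete mediation and the experimental distributions suffice to fix the probability of causation.

### 4.4 Implications for data gathering

The proof of Theorem 1(i) uses only experiments whose choices are all fixed in advance. It needs resets only because the drift is unknown.

**Corollary 1.** *Suppose all individuals share a known drift, and $\alpha_0+\alpha_1\ge1$. Then a population of order $(\alpha_0,\alpha_1)$ is identified by experiments that only switch the exposure.*

**Proof.** On an interval where exposure $x$ is applied, (1) lets us compute the increments of $N^x$ from the path. From these we can compute what any reset at the start of that interval would have produced. $\square$

## 5 Comparisons with other results

**Independent links.** DHM, and Zhou and Sun (2026) for general finite diagrams, take the responses at different nodes to be independent. A continuous process with independent increments is Gaussian. Unless it is deterministic, it is not Hölder of order $1/2$. So if both arms have random forcing of this kind, the population lies below the line. Discrete mediators move by jumps and are outside our model, so there is no conflict with those results.

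**Assumptions linking the arms.** Monotonicity (Tian and Pearl 2000), rank preservation (Heckman, Smith and Clements 1997) and support restrictions (Koch and Imai 2026) identify joint distributions by constraining the dependence between potential outcomes. Wu and Wang (2026) survey such approaches. Theorem 1 leaves the dependence between $F^0$ and $F^1$ free, and asks for richer experiments.

**The causal hierarchy.** For discrete structural models, interventional distributions determine counterfactual ones only in exceptional cases (Ibeling and Icard 2021; Bareinboim et al. 2022). Theorems 1 and 3 give large classes of continuous-time models in which they always do. The causal reading of differential equations is developed by Sokol and Hansen (2014) and Boeken and Mooij (2026), who focus on interventional distributions.

**Repeated experiments on one unit.** Holland (1986) noted that a unit whose responses are stable over time can serve as its own control. Theorem 3 is in that spirit. Theorem 1 allows responses so unstable that the paths have no derivative. The weighting in Theorem 2 is that of Horvitz and Thompson (1952), which Bojinov and Shephard (2019) used for average effects in time series experiments. Our analysis of it is a Lindeberg-type replacement argument.

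**Mathematical sources.** The strict inequality $\alpha_0+\alpha_1>1$ is the condition of Young (1936) for integrating one path against another. Theorem 1 shows that identification survives at its endpoint. The idea that an unknown Gaussian noise level can be identified when the signal is unlike a Gaussian comes from deconvolution (Butucea and Matias 2005; Schwarz and Van Bellegem 2010). In Lemma 2 the noise level is random and depends on the signal, and such mixtures need not be identifiable (Nguyen and Nguyen 2026). The many intervals inside one short window are what overcome this.

## 6 Conclusion

We end with the main lessons and their limits.

1. Close study of a process can identify the probability of causation. For mediators of the form (1), this holds throughout the class of order $(\alpha_0,\alpha_1)$ exactly when $\alpha_0+\alpha_1\ge1$.
2. One regular arm can compensate for a rough one. If the unexposed paths are Lipschitz, the exposed paths may have any positive Hölder order.
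3. Learning the distribution of individual effects is easier than learning one individual's effect. The two come apart on the line $\alpha_0+\alpha_1=1$.
4. Theorem 1(ii) shows that identification can fail completely below the line. It does not say that every population there is unidentified.
5. Like DHM, we assume that experimental distributions are known exactly. We also allow any finite number of interventions per individual. Theorem 2 bounds the error for a given number above the line, but we have no rate on the line. Identification on the line for general smooth flows remains open.

## Appendix A. Proof of Lemma 1

Recall that $\alpha_0+\alpha_1=1$ and $\alpha_0\ge1/2\ge\alpha_1>0$. Take $L$ large enough for both populations. Let $h=2^{-n}$ and $I_k=[kh,(k+1)h]$.

Until the last step, the test $\theta$ has dyadic break points. Put $s_*=\sup_t(|u_0|^2+|u_1|^2)$, and let $s\ge s_*$ be a scalar step function with dyadic break points. Take $n$ so large that all these functions are constant on each $I_k$. Constants in $O(\cdot)$ may depend on the mechanism, $\theta$ and $s$, but not on $k$ or $n$.

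**Step 1: probes.** Let $D_k(x,m)$ be the displacement over $I_k$ when the mediator is reset to $m$ and exposure $x$ is applied. Put $D_k^x=D_k(x,0)$. By Gronwall's inequality the mediator stays within $O(h^{\alpha_x})$ of $m$ during this interval. Since the drift is Lipschitz,
$$D_k^x=N^x(I_k)+O(h^{1+\alpha_x}),\qquad D_k(x,m)-D_k^x=B^x(I_k,m)+O(h^{1+\alpha_x}). \tag{A.1}$$
Solutions started at $m$ and at $0$ stay within $e^L|m|$ of each other. So, for every mechanism,
$$|D_k(x,m)-D_k^x|\le Le^L|m|\,h. \tag{A.2}$$

On $I_k$ define
$$c_n=\frac{D_k^0(D_k^1)^{\mathsf T}}{h},\qquad a_n=\sum_x\frac{|D_k^x|^2}{h^{2\alpha_x}}.$$
Let $C_n,A_n$ be their integrals from time $0$. We have $\|c_n\|\le a_n$. By (A.1), $\sup_{n,t}a_n(t)$ is almost surely finite.

**Step 2: an observable product.** Put $p_0=\frac12h^{\alpha_0-\alpha_1}$ and $p_1=1-p_0$. Using the values of the step functions on $I_k$, define
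$$\zeta_x=u_x\cdot D_k^x,\qquad\rho_x=\frac{(1-p_x)\zeta_x^2}{2p_x^2}-\frac{s\,h^{1-2\alpha_x}|D_k^x|^2}{p_x},$$
$$\chi_k=\sum_xp_x\exp\Big(\frac{i\zeta_x}{p_x}+\rho_x\Big)+i\sum_j\Big\{\sin\big(v_j\cdot D_k(x_j,m_j)\big)-\sin\big(v_j\cdot D_k^{x_j}\big)\Big\}.$$

For both values of $x$ we have $(1-p_x)/(2p_x)\le h^{1-2\alpha_x}$. Since $s\ge|u_x|^2$, it follows that $\rho_x\le0$. So the first sum in $\chi_k$ has modulus at most 1. With (A.2), this shows that $|\prod_k\chi_k|$ is bounded uniformly over $n$ and all mechanisms.

Each $\chi_k$ is a linear combination of bounded functions, each involving a single probe on $I_k$. Expanding $\prod_k\chi_k$ gives finitely many terms, each involving one probe per interval. Each such term can be observed in one experiment. Hence
$$\mathbb E_P\prod_k\chi_k=\mathbb E_{P'}\prod_k\chi_k. \tag{A.3}$$

**Step 3: expansion.** Fix a mechanism with the stated Hölder orders. Put $\eta=\zeta_0/p_0-\zeta_1/p_1$. Since $p_0=\frac12h^{1-2\alpha_1}$,
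$$\eta=O(h^{\alpha_1}),\qquad p_0\eta=O(h^{\alpha_0}),\qquad\rho_0=O(h^{2\alpha_1}),\qquad\rho_1=O(h).$$
The first sum in $\chi_k$, multiplied by $e^{-i(\zeta_0+\zeta_1)}$, equals
$$p_0e^{ip_1\eta+\rho_0}+p_1e^{-ip_0\eta+\rho_1}.$$
Expand each exponential to second order. The first term leaves an error $p_0\,O(h^{3\alpha_1})=O(h^{1+\alpha_1})$. The second leaves $O(h^{3\alpha_0}+h^{1+\alpha_0})$, which is also $O(h^{1+\alpha_1})$ because $\alpha_0\ge1/2$. The terms linear in $\eta$ cancel, and what remains is
$$1-\tfrac12p_0p_1\eta^2+p_0\rho_0+p_1\rho_1=1+\zeta_0\zeta_1-s\,a_nh.$$
Here $\zeta_0\zeta_1=h\,u_0^{\mathsf T}c_nu_1$.

By (A.1) and the mean value theorem, the $j$th difference of sines is $v_j\cdot B^{x_j}(I_k,m_j)+O(h^{1+\alpha_1})$. This is $O(h)$, so multiplying it by $e^{-i(\zeta_0+\zeta_1)}$ changes it by $O(h^{1+\alpha_1})$. Thus
$$\chi_k=e^{i(\zeta_0+\zeta_1)}\Big\{1+h\,u_0^{\mathsf T}c_nu_1-s\,a_nh+i\sum_jv_j\cdot B^{x_j}(I_k,m_j)+O(h^{1+\alpha_1})\Big\}.$$
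The expression in braces is $1+O(h)$. Multiplying over the $1/h$ intervals, and using (A.1) once more,
$$\prod_k\chi_k=H(F,C_n,A_n)\,\{1+O(h^{\alpha_1})\}, \tag{A.4}$$
where
$$H(F,C,A)=\exp\Big\{i\langle\theta,F\rangle+Q_\theta(C)-\int s\,dA\Big\}.$$

**Step 4: the limit.** Consider the set of triples for which $A(0)=0$ and $\|C(I)\|\le A(I)$ for all intervals $I$. It is closed under locally uniform convergence, and it contains $(F,C_n,A_n)$. On this set $H$ is continuous and $|H|\le1$. By (A.3), (A.4) and bounded convergence, the expectations of $H(F,C_n,A_n)$ under $P$ and $P'$ differ by $o(1)$.

By Step 1, for each $\varepsilon>0$ there is an $R$ such that, with probability at least $1-\varepsilon$, all the $C_n$ and $A_n$ are $R$-Lipschitz. The laws of $(F,C_n,A_n)$ are therefore tight. Choose one subsequence along which they converge under both populations, and call the limits $\bar P$ and $\bar P'$. This choice does not involve $\theta$ or $s$.

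The limits have marginals $P$ and $P'$ for $F$, and are carried by the closed set above. Since the $R$-Lipschitz functions form a closed set, $A$ is almost surely Lipschitz. For every $\theta$ and $s$ considered, $\int H\,d\bar P=\int H\,d\bar P'$.

Fix $\theta$ and write $s=s_*+\sigma$. Define a finite complex measure for $A$ by
$$\nu(\cdot)=\int_{\{A\in\,\cdot\}}W_\theta\,e^{-s_*A(1)}\,d\bar P,$$
and define $\nu'$ likewise. These measures give the same integral to $\exp(-\int\sigma\,dA)$, for every dyadic step function $\sigma\ge0$. Such functions of $A$ are bounded, are closed under multiplication, include the constant 1, and generate the Borel $\sigma$-field. By the monotone class theorem, $\nu=\nu'$.

Integrating the bounded function $e^{s_*A(1)}1_{\Omega_R}$ now gives (4). For a general test, approximate its break points by dyadic ones and use bounded convergence on $\Omega_R$. $\square$

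## Appendix B. Proofs for Section 4

**Proof of Proposition 1.** Choose $r\in(0,1)$ and signs $\sigma_k$. On the $k$th interval between observation times, replace the unexposed forcing by
$$dN^0=\mu_0\,dt+r\sigma_k\,dU^1+\sqrt{1-r^2}\,dU^0.$$
Under any fixed schedule, the observed forcing is still a Brownian motion with the same drifts. As in §3.3, the new population is equivalent to the original.

The evidence determines the increments $\Delta_k$ of $U^1$ over these intervals, and
$$\mathrm{PC}(e)=\Phi\Big(-\frac{\mu_0+r\sum_k\sigma_k\Delta_k}{\sqrt{1-r^2}}\Big).$$
Brownian motion has infinite variation, so almost surely $\sum_k|\Delta_k|>|\mu_0|$ for all large $n$. Take each $\sigma_k$ to be the sign of the observed $\Delta_k$, or take each to be the opposite sign. As $r\to1$, $\mathrm{PC}(e)$ tends to $0$ in the first case and to $1$ in the second. $\square$

**Proof of Theorem 2.** Fix $x$ and $l$, and omit the superscript $x$. Put $D_k=\varphi_{k/n,(k+1)/n}(Z_k)-Z_k$. Then
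$$Z_{k+1}=Z_k+D_k+\varepsilon_kD_k,$$
where, given the earlier tosses, $\varepsilon_k$ has mean $0$ and variance $(1-p_x)/p_x$. For either $x$,
$$\mathbb E\sum_k\varepsilon_k^2|D_k|^2\le n\,\frac{1-p_x}{p_x}\,K^2n^{-2\alpha_x}\le2K^2n^{-\kappa}. \tag{B.1}$$

Let $T_k=\varphi_{k/n,\,l/n}(Z_k)$, so that $T_0=M^x(l/n)$ and $T_l=Z_l$. With $\psi_k=\varphi_{(k+1)/n,\,l/n}$, complete mediation gives
$$T_{k+1}-T_k=\psi_k(Z_k+D_k+\varepsilon_kD_k)-\psi_k(Z_k+D_k)=\varepsilon_k\nabla\psi_k(Z_k+D_k)D_k+R_k,$$
where $|R_k|\le\frac12K\varepsilon_k^2|D_k|^2$. The first terms on the right are martingale differences. By (B.1), their sum has $L^2$ norm at most $\sqrt2K^2n^{-\kappa/2}$, and $\mathbb E\sum_k|R_k|\le K^3n^{-\kappa}$. This proves the bound.

Now let $n\to\infty$ through powers of 2. In any population of such mechanisms, the running values converge in probability to $(M^0,M^1)$ at each dyadic time. Their distributions agree in equivalent populations. Since the paths are continuous, so do the distributions of $(M^0,M^1)$. $\square$

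**Proof of Proposition 2.** Use (8) with $\beta_x=\alpha_x$ and $\mu_x=0$. Let all the coefficients be independent, with density $\cos^2(\pi z/2)$ on $[-1,1]$. They are bounded, so the population has the required order.

Condition on the coin tosses, which fixes the schedule. Let $O_x$ be the closed span in $\ell^2$ of the vectors $o_I^x$, over intervals $I$ on which $x$ is applied. By (9), $O_0\perp O_1$. Let $\delta$ be the unit vector at the index $*$. For some $x$, its projection $\delta'$ on $O_x$ has $\|\delta'\|^2\le1/2$. Put $g=(\delta-\delta')/\pi$. Then
$$g\perp O_x,\qquad\|g\|\le1/\pi,\qquad g_*\ge1/(2\pi).$$
Adding $g$ to $\xi^x$ leaves the record unchanged, but raises $M^x(1)$ by at least $1/(2\pi)$.

The square root of the coefficient density has derivative of squared $L^2$ norm $\pi^2/4$. Shifting one coefficient by $a$ therefore gives squared Hellinger distance $\int(\sqrt p-\sqrt q)^2\le\pi^2a^2/4$. This distance is subadditive over independent coordinates. So the total variation distance between the original and shifted laws is at most $\pi\|g\|/2\le1/2$.

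Let $\mathcal S$ be the set of bounded coefficient arrays for which the estimate of $M^x(1)$ errs by less than $1/(4\pi)$. An array and its shift cannot both lie in $\mathcal S$. Hence $\Pr(\mathcal S)+\{\Pr(\mathcal S)-1/2\}\le1$, so $\Pr(\mathcal S)\le3/4$. Averaging over the coin tosses completes the proof. $\square$

**Proof of Theorem 3.** Choose triples $(x_i,t_i,m_i)$, $i\ge1$, with the times $t_i\in(0,1)$ all distinct. Choose them so that, for each $x$, the points $(t_i,m_i)$ with $x_i=x$ are dense in $[0,1]\times\mathbb R^d$. In either population define, coordinatewise,
$$V_i=\limsup_{n\to\infty}\,n\{\varphi^{x_i}_{t_i,\,t_i+1/n}(m_i)-m_i\}.$$
In the first population, $V_i=f^{x_i}(t_i,m_i)$.

One experiment can record $M^x$ on $[0,t]$ together with any finite set of the $V_i$ having $t_i>t$. So, for each $x$ and $t$, the joint distribution of
$$M^x|_{[0,t]}\quad\text{and}\quad(V_i:t_i>t) \tag{B.2}$$
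is the same in both populations.

Take $t=0$. Restriction of a continuous function to the chosen points is continuous and one-to-one, so it has a Borel range and a Borel inverse. Thus, in the second population, the $V_i$ are almost surely the values of a unique continuous pair $\tilde f=(\tilde f^0,\tilde f^1)$. This pair has the same distribution as $(f^0,f^1)$, and in particular is Lipschitz in the state.

Next take a rational $t\in(0,1)$. In the first population, the left derivative of $M^x$ at $t$ equals the limit of $V_i$ as $(t_i,m_i)\to(t,M^x(t))$ through indices with $x_i=x$ and $t_i>t$. This statement concerns only the variables (B.2). It therefore holds almost surely in the second population, where the limit is $\tilde f^x(t,M^x(t))$.

The path $M^x$ has the same distribution in both populations, so it is continuously differentiable. By continuity, $dM^x/dt=\tilde f^x(t,M^x)$ for all $t$. Solutions of this equation are unique. Hence $(M^0,M^1)$ is the same measurable function of $\tilde f$ in the second population as it is of $f$ in the first. $\square$
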